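# Spreading exponents of a one-dimensional system with infinitely many absorbing configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Critical spreading is analyzed for one-dimensional directed percolation (DP) with a memory of first infections, the minimal model of a system with infinitely many absorbing configurations. The growth law of the front is proved for every environment. If the exponents of DP exist, the spreading exponents are constant on each side of the neutral environment. In a friendly environment $\delta=0$, $z$ equals the local persistence exponent of DP, and generalized hyperscaling holds. In a hostile one, growth and survival are fixed by the exponent of DP at a wall.

## I. Introduction

Systems with infinitely many absorbing configurations, such as the pair contact process (PCP), have the static critical behavior of DP. Their spreading from a seed, however, depends on the surrounding configuration [1,2]. Spreading is described by the survival probability $P(t)\sim t^{-\delta}$, the mean activity $\bar n(t)\sim t^\eta$ and the mean-square distance $R^2(t)\sim t^z$. In simulations of the one-dimensional PCP, Dickman [3] found no shift of the critical point with the density $\phi$ of the environment. He found that $\delta$, $\eta$ and $z$ all change with $\phi$, and that they satisfy

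$$\eta+\delta+\delta_{DP}=z/2. \tag{1}$$

He left open the problem of predicting their values.

The simplest model with this kind of memory is DP in which first infections have probability $q$ and reinfections have probability $p$ [4,5]. Simulations of it also suggested varying exponents. Jiménez-Dalmaroni and Hinrichsen [6] argued instead that the memory is a relevant perturbation. They treated the limit $q\to0$ by a quasi-static approximation involving the wall exponent of DP, and the limit $q\to1$ by an independent-avalanche approximation involving its persistence exponent. The connection with these two exponents is their idea. Continuously varying exponents have since been reported in related models [7].

The published rigorous results concern continuous-time versions. The threshold does not depend on the first-infection rate, and the noncritical regimes have been studied [8,9]. A critical contact process also survives if it is enhanced at its current edge, which is a different perturbation [10]. To my knowledge, no growth exponent has been established on the critical line.

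Here the growth laws are proved for all $q$, without approximation. The theorems concern the memory model, not the PCP itself. Section II states them, and Sec. III collects the tools. Section IV shows that any memory changes the scale of the front. Section V identifies the new scales, and Sec. VI compares them with simulations.

## II. Model and Scaling Properties

The sites are $(x,t)$ with $x+t$ even, and the bonds are $(x,t)\to(x\pm1,t+1)$. Each bond carries an independent uniform variable $U\in[0,1]$. Throughout, $p$ is the critical point of bond DP, and a bond is *open* if $U<p$.

A column is *visited* once it has contained an active site. An active site activates the end of a bond if $U<p$ when that end lies in a visited column, and if $U<q$ otherwise. Every pattern of visited columns without activity is absorbing. The difference $q-p$ plays the role of $\phi-\phi_{nat}$, where $\phi_{nat}$ is the natural density of the PCP.

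In the *seed process* only the origin is initially active and only column 0 is visited. In a *one-sided process* all columns $x\le0$ are initially visited, and the initial active set $A$ satisfies $0\in A\subset\mathbb H=\{0,-2,-4,\dots\}$. The choice $A=\mathbb H$ is the *front process*, and $A=\{0\}$ is the *tip process*.

Write $\xi_t$ for the active set, $e_t=\max\xi_t$ for its *edge*, and $r_t$ for the rightmost visited column, the *wall*. The *record* $x$ occurs at the time $\sigma(x)$ when the wall reaches $x$. There is an *attempt* at time $t$ if $e_t=r_t$. In a one-sided process only the rightward bond of an attempt feels $q$, and $q=0$ gives a fixed wall.

Two facts will be used repeatedly.

**(P)** Paths cannot cross without meeting. Hence, if $A\subset A'$, then while the process from $A$ lives it is contained in the process from $A'$ and has the same edge and wall. For $q>p$ the tip process is related to the seed process in the same way.

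**(M)** For $q<p$ the process is increasing in its initial active and visited sets. For $q>p$ every open bond transmits.

The results involve four quantities of ordinary critical DP:

- $w_n$ is the width scale at time $n$, specified in Sec. III.
- $\rho(n)$ is the survival probability.
- $\pi(n)$ is the survival probability of the origin within $x\le0$. Put $\Pi(n)=\sum_{k<n}\pi(k)$.
- $Q(n)$ is the probability that DP from $\mathbb H$ does not reach column 1 by time $n$. Put $\mu(n)=\sum_{k<n}Q(k)$. By independence of the two half-lines, $Q(n)^2$ is the local persistence probability.

**Theorem 1.** *Consider the front process.*

*(a) If $0<q<p$, then $E r_n=\Pi(n)\,n^{o(1)}$, and $Er_n/w_n\to0$.*

*(b) If $p<q<1$, then $r_n=n^{1+o(1)}/\mu(n)$ in probability and in mean, and $r_n/w_n\to\infty$ in probability.*

Theorem 1 is unconditional. To speak of exponents we assume that those of DP exist:

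$$w_n=n^{\zeta+o(1)},\quad \rho(n)=n^{-\delta_{DP}+o(1)},\quad \Pi(n)=n^{1-\delta_s+o(1)},\quad \mu(n)=n^{1-\Theta/2+o(1)}. \tag{2}$$

In the usual notation $\zeta=\nu_\perp/\nu_\parallel$ and $\delta_s=\beta_s/\nu_\parallel$, and $\Theta$ is the local persistence exponent. These identifications require $\delta_s\le1$ and $\Theta\le2$, which the numerical values satisfy.

**Theorem 2.** *Assume (2), and consider the seed process.*

*(a) If $0<q<p$, then $-\ln P(t)=t^{\kappa+o(1)}$. Given survival to time $t$, the visited interval has length $t^{z/2+o(1)}$ in probability. Here*

$$\kappa=1-\frac1{\zeta+\delta_s},\qquad z=\frac{2\zeta}{\zeta+\delta_s}.$$

*(b) If $p<q<1$, then*

$$\delta=0,\qquad \eta=\Theta/2-\delta_{DP},\qquad z=\Theta .$$

*In particular, Eq. (1) holds.*

## III. Crossings and the Rightmost Path

Constants $c,C>0$ may depend on $q$. Scales are large and are rounded to even integers. Once a time scale $n$ is chosen, $w$ means $w_n$. A crossing of a box is an open path inside it, which may be rightward, leftward or vertical. Several crossings are imposed together, or forbidden together, by the Harris inequality.

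### A. Crossing probabilities

Let $\mathsf H(a,b)$ and $\mathsf V(a,b)$ be the horizontal and vertical crossing probabilities of a box of width $a$ and duration $b$. Duminil-Copin, Tassion and Teixeira [11, Theorem 1.3 and Remark 2.5] proved that there is a sequence $w_n$ such that, for each $\Delta>1$,

$$\mathsf H(3w_n,n),\ \mathsf V(w_n,3n)\ge c,\qquad \mathsf H(w_n,\Delta n),\ \mathsf V(\Delta w_n,n)\le1-c(\Delta). \tag{3}$$

We need the following consequences.

**Lemma 1.** *There is $\gamma>0$ such that:*

*(a) $cK^\gamma\le w_{Kn}/w_n\le CK^{1-\gamma}$ for $K\ge1$.*

*(b) For fixed $a,b>0$, both $\mathsf H(aw,bn)$ and $\mathsf V(aw,bn)$ are bounded away from 0 and 1 for large $n$.*

*(c) For $k\ge1$, $\mathsf H(kw,3n)$ and $\mathsf V(3w,kn)$ are at most $Ce^{-ck}$, and $\mathsf V(w,kn)\ge c^k$.*

*Proof.* The upper bounds in (c) follow by cutting into disjoint boxes. For the lower bound, join successive overlapping vertical crossings by a rightward and a leftward crossing of their overlap.

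Comparing (c) with (3) shows that $w_m\le Cw_n$ for $m\le3n$, and that $w_m>3w_n$ for $m>Cn$. This gives the lower bound in (a).

For the upper bound, consider DP from $\mathbb H$ and put $f(n)=Ee_n^+$. Vertical crossings of $[-w,0]$ and $[w,2w]$, with a rightward crossing of $[-w,2w]$, give $e_n\ge w$. Forbidding a vertical crossing of $[-2w,w]$ and rightward crossings of $[-2w,-w]$ and $[0,w]$ gives $e_n\le-w$. Both events have probability at least $c$, and $f(n)\asymp w$ by (c). Now $e_{2n}\le e_n+e_n'$ with $e_n'$ an independent copy of $e_n$. Since $(u+v)^+\le u^++v^+-\min(u^-,v^+)$, we get $f(2n)\le(2-c)f(n)$, which completes (a).

The upper bounds in (b) follow from (3) and (a). For the lower bounds, chain crossings at a scale $m=\epsilon n$. Horizontally, use boxes $[2iw_m,(2i+3)w_m]\times[im,(i+1)m]$, joined by vertical crossings of their common columns. These cover a distance of order $bw_m/\epsilon\ge cb\epsilon^{-\gamma}w$ in time $bn$. ∎

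We may now take $w_n$ nondecreasing. Call a crossing of a strip of width $w$ *fast* if it takes at most $\epsilon n$ steps. By Lemma 1, a given strip has a fast rightward crossing starting in a given time interval of length $2n$ with probability at most

$$h(\epsilon)=C\epsilon^{-1}\exp(-c\epsilon^{-\gamma}). \tag{4}$$

### B. Exploration from the right

We use the standard exploration of the rightmost path [12,13]. In a one-sided process, let $\Gamma_t$ be the rightmost path of infection from time 0 to time $t$. Call the bonds on or to the right of it *explored*, and let $\mathcal G_t$ be generated by $\Gamma_t$ and their variables.

The event that $\Gamma_t$ is a given path depends only on the bonds on or to the right of that path. Indeed, activity enters that region from the left only at sites of the path, which are active anyway. The same bonds determine $e_s$ and $r_s$ for $s\le t$. Since $\Gamma_{t+1}$ lies weakly to the left of $\Gamma_t$, the $\mathcal G_t$ form a filtration. No unexplored bond before time $t$ feels $q$.

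At a $\mathcal G$-stopping time $\tau$ when the process is alive, keep the unexplored variables and resample the others, including those at negative times. The resulting *fresh field* is i.i.d. and independent of $\mathcal G_\tau$.

**Lemma 2.** *A site $(x,\tau)$ with $x\le e_\tau$ is active if it is reached by a path, open in the fresh field, that has a vertex on or to the right of $\Gamma_\tau$. In the front process, a vertex at time 0 also suffices.*

*Proof.* After its last meeting with $\Gamma_\tau$, or from time 0 if there is none, the path uses only unexplored bonds. ∎

**Lemma 3.** *(a) Suppose $e_\tau\ge r_\tau-aw$, and either $\tau\ge n$ or the process is the front process. Given $\mathcal G_\tau$, with probability at least $c(a)$ an open path from $\xi_\tau$ reaches column $r_\tau+w$ by time $\tau+n$.*

*(b) Let $q>p$ and fix $k$. At record times $\tau$ of the front process, $\Pr(r_{\tau+u}<r_\tau+k\mid\mathcal G_\tau)\to0$ uniformly as $u\to\infty$.*

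*Proof.* Put $(r_\tau,\tau)$ at the origin and let $l=-(a+2)w$. In the fresh field impose

- a leftward crossing of $[l,0]\times[-n,-n/2]$,
- a vertical crossing of $[l,l+w]\times[-n,n]$,
- a rightward crossing of $[l,w]\times[n/2,n]$.

Lemma 2 gives (a). For $a=0$ and well separated scales these events are independent, which gives (b). ∎

The path in (a) forces an attempt if $q<p$, and an advance by $w$ if $q>p$.

## IV. Relevance of the Memory

### A. A sum rule

Let $T$ be an independent time with $\Pr(T\ge t)=\lambda^t$, where $\lambda=1-1/N$. Let $F(S)$ be the mean edge position at time $T$ for DP started from $S$. In the front process put

$$\chi_t=F(\xi_{t+1}\cup\{r_t+1\})-F(\xi_{t+1}\setminus\{r_t+1\})$$

if there is an attempt at time $t$, and $\chi_t=0$ otherwise. Replace the DP rule by the memory rule one time step after another. Since $T$ is memoryless, the differences sum to

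$$Ee_T-F(\mathbb H)=(q-p)\,\Sigma,\qquad \Sigma=E\sum_{t<T}\chi_t. \tag{5}$$

For every $q$ we have $Ee_t\ge-Cw_t$, because one of $k$ adjacent strips of width $w_t$ to the left of 0 is crossed vertically with probability at least $1-e^{-ck}$. Also $|F(\mathbb H)|\le Cw_N$, and $Er_T\ge cw_N$ when $q>p$. Therefore

$$\Sigma\le Cw_N\quad(q<p),\qquad \Sigma\le C\,Er_T\quad(q>p). \tag{6}$$

Let $D_y$ be the set of sites at time 0 joined by open paths to $[y,\infty)\times\{T\}$. By time reversal it has the law of $y-Z$, where $Z$ is DP from $\mathbb H$ at time $T$. The edge from $S$ is at least $y$ exactly when $S$ meets $D_y$. Summing over $y$, for $v>\max S$,

$$F(S\cup\{v\})-F(S)=2E\,\#\{u\in Z:\ u+d\notin Z\text{ for all }d\in v-S\}. \tag{7}$$

The point $u=\max Z$ always counts, so $\chi_t\ge2$ at an attempt. This is the classical bound [12]. We show that each scale at which $S$ has a hole contributes a further constant.

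For DP from $\mathbb H$, call $t$ *regular* if $t\ge n$ and $e_s\le e_t+bw$ for all $s\in[t-n,t]$.

**Lemma 4.** *Let $n\le N$. For a suitable constant $b$, $T$ is regular with probability at least $c$. Also, with probability at least $c$, there is $u\in Z$ with $Z\cap(u,u+4w]=\emptyset$ and $5w<\max Z-u<10w$.*

*Proof.* The nonnegative variable $\max_{T\le s\le T+n}e_s-e_{T+n}$ has mean at most $Cw+Ee_T-Ee_{T+n}$. The time $T+n$ has the law of $T$ given $T\ge n$, and $|Ee_t|\le Cw_t$. So the mean is at most $Cw+C(n/N)w_N\le Cw$. Markov's inequality and $\lambda^n\ge c$ give the first claim.

At a regular time put the edge at the space-time origin. In the fresh field impose a leftward crossing of $[-9w,bw]\times[-n,0]$, and vertical crossings of $[-9w,-8w]$ and $[-2w,-w]$ during $[-n,n]$. By Lemma 2 both strips contain active sites at time $n$.

During $[0,n]$ forbid a vertical crossing of $[-8w,-2w]$, a leftward crossing of $[-3w,-2w]$, and rightward crossings of $[-8w,-7w]$ and $[0,w]$. These conditions use other bonds. At time $n$ they leave $[-7w,-3w]$ empty and the edge below $w$. Take for $u$ the last active site to the left of $-7w$. The shift of $T$ by $n$ costs another factor $\lambda^n$. ∎

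Fix a small $\epsilon>0$. Call the record $x$ *steep* at scale $n$ if $\sigma(x)\ge\epsilon n$ and $\Gamma_{\sigma(x)}$ stays to the right of $x-2w$ during its last $\epsilon n$ steps. Let $S(n)$ be the mean number of steep records before time $T$. Choose scales $n_j$ in geometric progression, with $2\le w_{n_{j+1}}/w_{n_j}\le\Lambda$.

**Lemma 5.** *If $n_J\le N$, then $\sum_{j\le J}S(n_j)\le C(\epsilon)\Sigma$.*

*Proof.* At a steep record, the strip $[x-11w,x-2w]$ is unexplored during $[\sigma(x)-\epsilon n,\sigma(x)+1]$. Forbid its vertical crossing, and the inward crossings of its two outer strips of width $w$. Then, with conditional probability at least $c(\epsilon)$, $\xi_{\sigma(x)+1}$ has no site in $[x-10w,x-3w]$.

In that case the point $u$ of Lemma 4 counts in (7). Different scales give different points $u$. ∎

### B. A hostile environment slows the front

**Proposition 1.** *If $q<p$, then $Er_n/w_n\to0$.*

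*Proof.* Fix a scale $n\le N$. Let $\tau_1<\tau_2<\cdots$ be the successive times with $e_t\ge r_t-w$, each chosen at least $n$ steps after the previous one. We first prove

$$E\,\#\{i:\tau_i<T\}\le Cw_N/w. \tag{8}$$

By (6) it suffices to show, for $\tau=\tau_i$, that $X=E\big[\sum_{\tau\le t<\tau+n}\chi_t\mid\mathcal G_\tau\big]\ge cw$. All probabilities in this step are conditional on $\mathcal G_\tau$.

Let $\xi'$ be obtained from $\xi_\tau$ by $n$ steps of DP, and put $a=r_\tau+w$. The argument for (5), together with $\chi_t\ge2$ at attempts, gives

$$CX\ge E[F(\xi')-F(\xi_{\tau+n})],\qquad X\ge w\Pr(r_{\tau+n}>a).$$

Let $\hat D=\max Z-Z$, taken independent of the rest. If $r_{\tau+n}\le a$, a dual set lying to the right of $a$ misses $\xi_{\tau+n}$. Hence

$$F(\xi')-F(\xi_{\tau+n})\ge\Phi:=2\sum_{a<y\le a+w}\Pr\big((y+\hat D)\cap\xi'\ne\emptyset\mid\xi'\big),$$

where $y$ has the parity of $\xi'$. Since $\Phi\le2w$, we obtain $CX\ge E\Phi$.

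With probability at least $c$ the time $T$ defining $Z$ is regular. In that case use the fresh field of the front process before $\tau$, the actual field during $[\tau,\tau+n]$, and the fresh field of the dual afterwards. By Lemma 1, with probability at least $c$ there is an open path that

- starts in column $r_\tau$ during $[\tau-n,\tau]$,
- lies to the left of $r_\tau-w$ at time $\tau$,
- lies to the right of $y$ at time $\tau+n$,
- reaches column $y-bw$ within $n$ further steps.

Lemma 2, applied in both time directions, puts its site at time $\tau+n$ in $\xi'\cap(y+\hat D)$. Thus $E\Phi\ge cw$, which proves (8).

Now let $x$ be a record with $\epsilon n\le\sigma(x)<T$ that is not steep. It ends a fast crossing of $[x-w,x]$. This crossing starts at an active site within $w$ of the wall, hence during some $[\tau_i,\tau_i+n)$. Also $r_{\tau_i}<x\le r_{\tau_i+2n}$. By (4) and Lemma 1(c), the mean number of such $x$ for each $i$ is at most

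$$\sum_{d\ge1}\min\{h(\epsilon),Ce^{-cd/w}\}\le Cw\sqrt{h(\epsilon)}.$$

With (8), this gives $Er_T\le S(n)+C\sqrt{h(\epsilon)}\,w_N+n+1$. Average over $J$ scales and use Lemma 5:

$$\limsup_{N\to\infty}Er_T/w_N\le C(\epsilon)/J+C\sqrt{h(\epsilon)}.$$

Let $J\to\infty$ and then $\epsilon\to0$. Finally, $Er_N\le C\,Er_T$. ∎

### C. A friendly environment accelerates it

Let $q>p$. Say that a *collapse* at scale $n$ occurs at time $t$ if $\Gamma_t$ has a vertex off $\Gamma_{t-1}$ in a column at most $r_{t-1}-w$.

**Lemma 6.** *Fix $\epsilon$ small enough and put $m=\epsilon n$. Given $\mathcal G_{t-1}$ and a collapse at time $t$, with probability at least $c$ the $w_m$ records following $r=r_{t-1}$ are all steep.*

*Proof.* Let $\tau=\sigma(r+1)$. By Lemma 3(a), these records all occur by time $\tau+m$ with probability at least $c_0$, where $c_0$ does not depend on $\epsilon$.

Suppose that one of them, $x$, occurs by then and is not steep. The path $\Gamma_{\sigma(x)}$ lies weakly to the left of $\Gamma_t$, so it has left $\Gamma_{t-1}$ by its last visit to column $r-w$. Being rightmost, it never rejoins $\Gamma_{t-1}$. Its subsequent passage to column $r$ is therefore a fast crossing in the fresh field of time $t-1$. This crossing ends no earlier than $t$, so it starts during $[t-m,\tau+m]$.

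There is no collapse exactly when some path of infection to time $t$ has all its vertices off $\Gamma_{t-1}$ to the right of $r-w$. That event is increasing in the fresh bonds. By the Harris inequality, conditioning on the collapse leaves probability at most $h(\epsilon)$ for a fast crossing starting in $[t-m,t]$.

For later starts, take the successive times in $[t,\tau]$ with $e_s\ge r-w$, spaced at least $n$ apart. By Lemma 3(a) their mean number is bounded. The crossing starts within $2n$ steps of one of them. The total probability of a fast crossing is thus at most $Ch(\epsilon)$, which is below $c_0/2$ for small $\epsilon$. ∎

**Proposition 2.** *The tip process survives with probability $\theta>0$. Moreover, for each $b$, uniformly over record times $\tau$ of the front process,*

$$\Pr(r_{\tau+n}<r_\tau+bw_n\mid\mathcal G_\tau)\to0\qquad(n\to\infty). \tag{9}$$

*Proof. Step 1: survival.* Write $W_j=w_{n_j}$ and divide the columns into cells of length $W_j$. Let $C_j$ count the cells containing $r_{t-1}$ for some collapse at scale $n_j$ with $t\le T$.

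Apply Lemma 6 to the first collapse in each cell. Each steep record is charged at most twice, and at most two cells have their records cut off by $T$. Hence $cW_jEC_j\le S(n_j)+W_j$.

Along a subsequence of $N$, the ratio $W_jEC_j/Er_T$ converges for every $j$, say to $f_j$. Lemma 5 and (6) give $\sum_jf_j<\infty$. Choose $j_1$ with $(\Lambda+2)\sum_{j\ge j_1}f_j<1/4$.

Fix $J\ge j_1$. Call $x$ *spoiled* if, for some $j\in[j_1,J]$, a collapse at scale $n_j$ occurs by time $T$ with $r_{t-1}\in[x,x+W_{j+1}]$. A cell spoils at most $(\Lambda+2)W_j$ columns. So, for large $N$ in the subsequence, the mean number of unspoiled $x\in[0,r_T-W_{J+1}]$ is at least $(Er_T+1)/2$.

For such an $x$, consider a time with $r_{t-1}\in[x,x+W_{J+1})$. Take the least $j\ge j_1$ with $r_{t-1}-x\le W_{j+1}$. There is no collapse at scale $n_j$, so every new vertex of $\Gamma_t$ lies to the right of $x-W_{j_1}$. Consequently $\xi_{\sigma(x)}\cap(x-W_{j_1},x]$ has descendants until the wall reaches $x+W_{J+1}$.

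By (P) and the Markov property, the process from $\mathbb H\cap(-W_{j_1},0]$ reaches column $W_{J+1}$ with probability at least $1/2$. As $J$ is arbitrary, it survives with probability at least $1/2$. The tip process can produce a translate of this set, with its edge at the wall, in finitely many steps. Thus $\theta>0$.

*Step 2: a surviving tip process is fast.* We show that

$$\Pr(\text{survival},\ r_n<bw)\to0. \tag{10}$$

Put $m=\epsilon n$, with a new small $\epsilon$, and call $e_t\le r_t-w_m$ a *retreat*. Except with probability $Ce^{-cB}$, the tip process stays to the right of $-Bw$ up to time $n$.

Suppose it has done so until a first retreat at a time $t\le n$, with $r_t<bw$. During the next $n$ steps forbid a rightward crossing of $[r_t-w_m,r_t]$, a leftward crossing of $[-(B+1)w,-Bw]$, and a vertical crossing of $[-(B+1)w,r_t]$. This kills the process with probability at least $c(b,B,\epsilon)$, at a time at least $w_m/2$. The probability of dying at so late a finite time tends to zero. Hence so does the probability of such a retreat.

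Without a retreat, Lemma 3(a) gives each of the $1/\epsilon$ blocks of $m$ steps a conditional probability at least $c_0$ of advancing the wall by $w_m$. Only $Cb\epsilon^{\gamma-1}$ successes are needed, and their probability tends to 1 as $\epsilon\to0$. Letting $n\to\infty$, then $B\to\infty$ and $\epsilon\to0$, proves (10).

*Step 3: restarting.* Start a tip process at the record time $\tau$. Whenever one dies, start another at the next record. By (P) the trials are i.i.d. and follow the actual wall while they live. So, with probability tending to 1 uniformly as $k\to\infty$, one of the records $r_\tau,\dots,r_\tau+k$ starts a surviving tip process. For fixed $k$, Lemma 3(b) shows that these records occur by time $\tau+n/2$ with probability tending to 1. Apply (10) to each of them. ∎

## V. Growth Laws and Exponents

### A. Hostile environment

Let $0\le q<p$. Let $M(n)$ be the mean number of attempts at times $0,\dots,n-1$ in the front process, so that $Er_n=qM(n)$. For $q=0$, time reversal gives $M(n)\asymp\Pi(n)$.

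Let $A_n$ be the set of sites at time 0 reached from $\{0\}\times[-n,0]$ by open paths in $x\le0$. Let $M_*(n)\le M(n)$ be the mean number of attempts when the initial set is $A_n$.

By (M), the mean number of attempts in the $n$ steps from any stopping time is at most $M(n)$. In particular $M(Kn)\le KM(n)$. By Lemma 2, this mean is at least $M_*(n)$ from the time $\tau\ge n$ of an attempt.

Let $P_j$ be the probability that the front process with a *fixed* wall has an active site in $[-w,0]$ during block $j$, the interval $[jn,(j+1)n)$. It is nonincreasing in $j$. Put $G=\sum_{j<K}P_j\ge1$, which does not depend on $q$.

**Lemma 7.** *There is $C$, independent of $K$, such that for each $K\ge10$ and all large $n$,*

$$M(Kn)\le CG\,M(n),\qquad M_*(Kn)\ge G\,M_*(n)/C.$$

*Proof.* By Proposition 1, the wall passes $w$ before time $Kn$ with probability $o(1)$. Until then the process is contained in the one started from $\mathbb H+w$ with a fixed wall at $w$. So block $j$ contains an attempt before that passage with probability at most $P_j$. Hence $M(Kn)\le GM(n)+o(1)M(Kn)$.

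For the lower bound start from $A_{Kn}$, take $1\le j\le K-3$, and put $u=(j+1)n$. Impose a leftward crossing of $[-3w_u,0]\times[-u,0]$ and a vertical crossing of $[-3w_u,-2w_u]\times[-u,u]$. Any open path in $x\le0$ from time $-u$ to $[-w,0]$ in block $j$ must meet the resulting fence. Its endpoint is then active.

Thus, with probability at least $cP_{2j+1}-o(1)$, block $j$ contains a time with $e_t\ge r_t-2w$. From the first such time, Lemma 3(a) gives an attempt within $n$ steps with probability at least $c$. At least $M_*(n)$ attempts follow on average, all within blocks $j,j+1,j+2$.

Sum over $j$. Since $P_j$ is nonincreasing and $P_3\ge c$, we have $\sum_{j=1}^{K-3}P_{2j+1}\ge cG$. ∎

*Proof of Theorem 1(a).* Iterate Lemma 7 along $n=n_0K^k$, both for $q$ and for $q=0$. The factors $G$ are the same in both cases. So $M(n)$, $M_*(n)$ and $\Pi(n)$ agree up to a factor $C(K)C^{2k}$. Intermediate $n$ are covered by monotonicity. Since $K$ is arbitrary,

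$$M(n)=\Pi(n)n^{o(1)},\qquad M_*(n)=\Pi(n)n^{o(1)}. \tag{11}$$

Together with Proposition 1, this proves the claim. ∎

*Proof of Theorem 2(a).* Put $a=1-\delta_s$. Proposition 1 and (11) give $a\le\zeta$. Put $s=1/(\zeta+\delta_s)$, so that $s(\zeta-a)=1-s=\kappa$.

*Upper bound.* Survival to time $t$ inside $[-w_n,w_n]$ has probability at most $Ce^{-ct/n}$.

By Markov's inequality and restarting at records, $\Pr(r_n\ge i\lceil2M(n)\rceil)\le2^{-i}$. The advance over $k$ blocks is dominated by a sum of $k$ independent copies of $r_n$. It therefore exceeds $CkM(n)$ with probability at most $e^{-k}$.

Take $k=\lfloor cw_n/M(n)\rfloor$. To leave $[-w_n,w_n]$, the seed process must either do so within $k$ blocks or survive inside for $k$ blocks. Hence

$$\Pr(\text{ever leaving }[-w_n,w_n])\le C\exp[-cw_n/M(n)]. \tag{12}$$

The choice $n=t^s$ gives $-\ln P(t)\ge t^{\kappa-o(1)}$.

*Lower bound.* By (M) we may restrict the process to $x\ge0$. The exploration of Sec. III is unchanged. At a large record $r$, take $n=r^{(1-\epsilon)/\zeta}$.

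A one-sided process from $A_n$ advances by at least $qM_*(n)/2$ within $n$ steps with probability at least $c/n$, because its advance is at most $n$. By Lemma 2, our process dominates its translate to $r$ with all paths confined to positive columns. The confinement affects the wall only if $[0,r]$ is crossed rightward within a given window of $2n$ steps. That has probability at most $Ce^{-cr/w_n}=o(1/n)$.

So, with conditional probability at least $r^{-C}$, the wall moves to a new record at distance $r^{(1-\epsilon)a/\zeta-o(1)}$ or more. Repeating this and letting $\epsilon\to0$, column $L$ is reached with probability at least $\exp(-L^{1-a/\zeta+o(1)})$.

Now take $n=t^s$ and $L=3w_n$. At the record $L$, impose a leftward crossing of $[1,L]$ during the preceding $n$ steps, and a vertical crossing that starts $n$ steps earlier and lasts $n+t$ steps. This has probability at least $c^{1+t/n}$ and ensures survival by Lemma 2. Both costs are $\exp(-t^{\kappa+o(1)})$.

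*Width.* For $n=t^{s-\epsilon}$, survival inside $[-w_n,w_n]$ has probability $o(P(t))$. For $n=t^{s+\epsilon}$, leaving this interval has probability $o(P(t))$ by (12), provided $a<\zeta$. If $a=\zeta$, then $s=1$, and Lemma 1(c) gives the same conclusion up to time $t$. The length is therefore $t^{s\zeta+o(1)}$. ∎

### B. Friendly environment

Let $g_x=\sigma(x+1)-\sigma(x)$. If the attempt at time $\sigma(x)$ fails, the active set lies to the left of $x$. So $\Pr(g_x>u\mid\text{past})\ge(1-q)Q(u)$. Since $\sum_{x\le r_n}\min(g_x,n)\le2n$, taking conditional expectations gives

$$Er_n\le Cn/\mu(n). \tag{13}$$

In particular $w_n\le Cn/\mu(n)$.

For the opposite bound we need

$$Q(2n)\ge cQ(n). \tag{14}$$

To see this, add to the event defining $Q(n)$ the absence of a vertical crossing of $[-w,1]\times[0,n]$ and of a rightward crossing of $[-w,1]\times[0,2n]$.

Fix a large even $K$ and put $\ell=w_{Kn}$. Call the record $x$ *flat* if $\sigma(x)<2n$ or $r_{\sigma(x)-2n}\le x-\ell$.

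**Lemma 8.** *At a flat record,*

$$\Pr(g_x>Kn/4\mid\mathcal G_{\sigma(x)})\le\beta\,\Pr(g_x>n\mid\mathcal G_{\sigma(x)}).$$

*Here $\beta$ is deterministic and $\beta\le CQ(Kn)/Q(n)$, with $C$ independent of $K$. If $K$ is large enough, then also $\beta\le1/4$.*

*Proof.* Put the record at the origin and let $\mathcal B=[-w,1]\times[-2n,n]$. A *route* is a path of unexplored bonds, from $\Gamma$ or from an unexplored initial site, that would transmit the next record. Define two events in the fresh field:

- $I$: no route lies inside $\mathcal B$.
- $O$: no open path in the columns $(-\ell,1]$ runs from time $-2n$ to column 1 by time $Kn/4$ while avoiding $\mathcal B$.

They are independent. By flatness and Lemma 2, $g_x>Kn/4$ implies both.

Again by flatness, a route that ends by time $n$ and is not inside $\mathcal B$ crosses $[-w,0]\times[-2n,n]$ rightward. Forbidding that crossing gives $\Pr(g_x>n\mid\mathcal G)\ge c\Pr(I\mid\mathcal G)$. We may therefore take $\beta=C\Pr(O)$.

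Shift time so that $\mathcal B=[-w,1]\times[0,3n]$. Add to $O$ the event defining $Q(4n)$, and forbid

- a rightward crossing of $[-\ell,0]\times[0,Kn]$,
- a leftward crossing of $[-2w,-w]\times[0,4n]$,
- a vertical crossing of $[-2w,0]\times[3n,4n]$.

A path from $\mathbb H$ reaching column 1 by time $Kn/4+2n$ would have to visit $\mathcal B$ and then continue beyond time $4n$. The last two conditions exclude this. Hence $Q(Kn/4+2n)\ge cQ(4n)\Pr(O)$, and (14) gives the first bound on $\beta$.

Finally, a vertical crossing of $[-2w_u,-w_u]\times[0,u]$ and a rightward crossing of $[-2w_u,1]\times[u/2,u]$ together violate $O$ when $Cn\le u\le Kn/C$. There are of order $\ln K$ independent such scales, so $\Pr(O)\le CK^{-c}$. ∎

*Proof of Theorem 1(b).* Now put $n_k=n_0K^k$ and $\ell_k=w_{n_{k+1}}$. Take $K$ large enough for Lemma 8, and so that $(K/2)\ell_k\ge\ell_{k+1}$.

At level $k$ define *restart times* as follows. Set $s_0=0$. Let $t_i$ be the first $t\ge s_i+n_k$ with $r_t-r_{t-n_k}<\ell_k$, and let $s_{i+1}$ be the first record time after $t_i$. Call $[t_i-n_k,t_i]$ a *slow window*. Distinct slow windows of one level are separated by a record.

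Fix $L$, and let $Y_k$ count the $i\ge1$ with $s_i\le\sigma(L)$. A waiting time longer than $n_k$ ends at a restart, so

$$\#\{x<L:g_x>n_k\}\le Y_k\le L. \tag{15}$$

Say that restart $i$ *fails* if the wall advances by less than $\ell_{k+1}$ in the following $n_k$ steps. By (9), this has conditional probability at most $\epsilon_k$, where $\epsilon_k\to0$.

Write $n=n_k$, and consider a slow window $[u,u+Kn]$ of level $k+1$ that contributes to $Y_{k+1}$. There are two cases.

1. A restart of level $k$ lies in $[u,u+(K-1)n]$. That restart fails.
2. Otherwise let $s_i$ be the last restart before $u$. Then $t_i\le u+Kn/2$, since otherwise the wall would advance by $(K/2)\ell_k\ge\ell_{k+1}$ within the window. Also $s_{i+1}>u+(K-1)n$. So $x=r_{t_i}<L$ has $g_x>Kn/4$. Either restart $i$ fails, or $t_i>s_i+n$. In the latter case $r_{t_i-1}-r_{t_i-1-n}\ge\ell_k$, so $x$ is flat.

Within each case, distinct windows give distinct restarts, and in the second case they give distinct records. Lemma 8 and (15) therefore yield

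$$EY_{k+1}\le(\beta_k+2\epsilon_k)\,EY_k+2\epsilon_k .$$

By (14), for large $n_0$ the coefficient of $EY_k$ is at most $1/2$. It is also at most $C_1Q(n_{k+1})/Q(n_k)$, with $C_1\ge1$ independent of $K$. Hence

$$EY_k\le C_1^k\,L\,Q(n_k)/Q(n_0)+o(1),$$

where the $o(1)$, as $k\to\infty$, is uniform in $L$.

Let $n_k\le t<n_{k+1}$. If $Y_k=0$, then (15) gives $\sigma(L)\le n_0L+\sum_{j<k}n_{j+1}Y_j$. Using $n_jQ(n_j)\le\mu(t)$ and Markov's inequality,

$$\Pr(\sigma(L)>t)\le C(K,n_0)\,(k+1)\,C_1^k\,\frac{L\mu(t)}t+o(1).$$

Given $\epsilon>0$, choose $K$ so that $C_1^k\le t^{\epsilon/2}$. The right side then tends to zero for $L=t^{1-\epsilon}/\mu(t)$. With (13) and (9), this proves the claim. ∎

*Proof of Theorem 2(b).* Proposition 2 and (P) give $P(t)\ge\theta$, so $\delta=0$.

Put $\alpha=\Theta/2$. By (13), $\alpha\ge\zeta$. Also $\zeta\ge\delta_{DP}$, because $w_n\rho(n)\ge c$ by (3) and a union bound.

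*Lower bounds.* Let $L=\max(4w_t,t^{\alpha-\epsilon})$. By Theorem 1(b), with probability at least $\theta/2$ the tip process has $\sigma(L)\le t$ for large $t$. Condition on $\mathcal G_{\sigma(L)}$.

A site $(x,t)$ with $x\in[L/3,2L/3]$ is active if the fresh field joins it to time 0 within distance $w_t$ of column $x$. Indeed, such a path starts to the right of $\Gamma$, so Lemma 2 applies. Its probability is at least $c\rho(t)$. To see this, reverse time and add vertical crossings along the two sides of the box, which catch any path that would leave it. Therefore

$$\bar n(t)\ge cL\rho(t),\qquad \bar n(t)R^2(t)\ge cL^3\rho(t). \tag{16}$$

*Upper bounds.* The proof of (13) also applies to the seed process at records $x>w_u+1$, over any window of $u$ steps. It suffices to forbid, in addition, a rightward crossing of $[x-1-w_u,x-1]$, which excludes help from first infections on the left. Thus each wall advances in $u$ steps by at most $Cu/\mu(u)$ on average, from any state. Restarting at records gives exponential tails on this scale. Hence $R^2(t)\le t^{2\alpha+o(1)}$.

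Every active site at time $t$ is joined by an open path to the seed or to a first infection on one of the two sides. Group these starting points by their age, in ranges $[u,2u)$ with $u$ dyadic. On each side their columns form an interval of mean length at most $Cu/\mu(u)$, known at time $t-u$.

Except with superpolynomially small probability, the active site lies within $t^\epsilon w_u$ of that interval. It also has an open backward path over the last $u$ steps. That event has probability $\rho(u)$ and is independent of the interval. Summing over $u$ and using $\alpha\ge\delta_{DP}$,

$$\bar n(t)\le Ct^\epsilon\sum_u\frac{u\,\rho(u)}{\mu(u)}+C\le t^{\alpha-\delta_{DP}+\epsilon+o(1)}.$$

With (16), this gives $\eta=\alpha-\delta_{DP}$ and $z=2\alpha$. ∎

## VI. Discussion

Table I evaluates Theorem 2 with the published estimates $\nu_\parallel\simeq1.73385$, $\nu_\perp\simeq1.09685$, $\beta_s\simeq0.73371$ and $\delta_{DP}\simeq0.1595$ [14], and $\Theta\simeq1.51$ [15].

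**Table I.** Asymptotic spreading in the memory model. The middle row is ordinary DP. The last column gives the PCP measurements of Ref. [3].

| Environment | $P(t)$ | $\eta$ | $z$ | $z$ measured in the PCP |
|---|---|---|---|---|
| $q<p$ | $\exp(-t^{0.053})$ | not determined | 1.198 | 1.245(7), $\phi=0$ |
| $q=p$ | $t^{-0.1595}$ | 0.314 | 1.265 | 1.264(4), $\phi=0.242$ |
| $q>p$ | tends to a positive limit | 0.60 | 1.51 | 1.303(3), $\phi=1/2$ |

In this model $z$ depends on the environment, as Dickman found for the PCP, but only through the sign of $q-p$. Generalized hyperscaling holds throughout the friendly regime. The formulas suggested in Ref. [6] for the extreme values of $q$ hold up to the neutral point on both sides.

The proofs also give a mechanism. A single first infection changes the mean edge position by at least a constant, which alone would make the memory marginal. Equation (7) adds a further constant for every scale at which the activity behind the front has a hole. A front that kept the DP scaling would have such holes at many scales, and would violate the sum rule (5).

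Three limits of the results should be noted.

- The existence of the DP exponents is assumed in Theorem 2, though not in Theorem 1. The proofs give $\kappa\ge0$ and $\Theta\ge2\zeta$; strict inequality rests on the numerical values.
- For $q<p$, the exponent $z$ is defined by the visited interval rather than by $R^2(t)$.
- The PCP has no known representation with property (P), and its environment is not erased at the first visit. Nothing is proved here about it.

The measured PCP values lie between the neutral and the asymptotic values of Table I. This suggests that their apparently continuous variation is a slow crossover, which remains a conjecture.
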